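\documentclass[12pt]{amsart}
\theoremstyle{plain} \newtheorem{Thm}{ }[section]
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\title{Rank two vector bundles with arbitrary determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every semistable vector bundle $E$ of rank two on a generic
curve of genus $g$ satisfies $h^0(E)h^1(E)\le 8g-4$, whatever its degree
and determinant. The constant $8$ cannot be replaced by a number smaller
than $4$, and the Bertram--Feinberg--Mukai conjecture predicts that it
cannot be replaced by one smaller than $6$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a complex curve of genus $g\ge2$ and let $B^k_{2,d}$ be the
locus of stable bundles of rank two and degree $d$ with at least $k$
sections. Its expected dimension is
$$\rho=4g-3-k(k-d+2g-2).$$
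For line bundles on a generic curve, the Brill-Noether theorem says that
$h^0h^1\le g$. The naive analogue in rank two is $h^0h^1\le 4g-3$.
Bundles with special determinant do not follow this count. For canonical
determinant, Bertram, Feinberg and Mukai (\cite{BF}, \cite{Mu}) conjectured
that the right condition for existence is $k(k+1)\le 6g-6$. Teixidor
\cite{T1} constructed such bundles with $2k_1$ sections for $g\ge k_1^2$,
$k_1>2$, and deduced that $B^k_{2,2g-2}$ can have components of excess
dimension. Further existence results are in \cite{LNP} and \cite{Z}, and
Osserman \cite{O} showed that many other determinants also raise the
dimension.

One would like to know how far below zero $\rho$ can go. Non-existence for
canonical determinant is the subject of \cite{T2}, which depends on the
isomorphism $E\cong K_C\otimes E^*$. For arbitrary determinant, the best
published bound that we know is the theorem of Bakker and Farkas
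\cite{BaF} on the rank two Clifford index. In degree $2g-2$ it gives
$h^0(E)\le g/2+2$, while the known examples have about $2\sqrt g$
sections. We prove the following.

\begin{Thm}\label{main}{\bf Theorem}
Let $C$ be a generic curve of genus $g\ge 2$. Every semistable vector
bundle $E$ of rank two on $C$ satisfies
$$h^0(E)\,h^1(E)\le 8g-4.$$
\end{Thm}

\begin{Thm}\label{cor}{\bf Corollary}
On a generic curve, $B^k_{2,d}$ is empty whenever $k\ge1$ and
$\rho\le-4g$. For $g\ge 9$, the largest number of sections of a stable
bundle of rank two and degree $2g-2$ lies between $2\lfloor\sqrt g\rfloor$
and $\sqrt{8g-4}$.
\end{Thm}

The lower bound in \ref{cor} is the theorem of \cite{T1}. We expect that
the optimal coefficient of $g$ in \ref{main} is $6$, and we do not reach
it. For canonical determinant our bound is therefore weaker than the one
stated in \cite{T2}, but our proof does not use that paper's theorem. In
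\ref{duval} we explain why we avoid it.

As in the theory of limit linear series (\cite{EH}, \cite{T1}), we split
off one elliptic curve at a time. In rank two, the orders of vanishing at
the node do not give enough information for an induction, and one has to
follow the directions in which the sections vanish. We introduce a weight
that records them. An elliptic curve moves these directions by an elliptic
function of the order of vanishing, and on a suitable Tate curve the
reduction of this function is almost piecewise constant. The idea of
separating sections by making the components degenerate at unrelated rates
comes from the tropical work of Jensen and Payne \cite{JP}. Lemma
\ref{limit} is a variant of the description of limit sheaves in \cite{T2}.

\section{Proof of non-existence}

All fields have characteristic zero, and all vector bundles other than line
bundles have rank two. For a sheaf $F$ on a curve, write
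$$\eps(F)=\min(h^0(F),h^1(F)).$$
This is upper semicontinuous in flat families. If $\chi(F)=\chi(F')$ and
$h^0(F)\le h^0(F')+c$, then $\eps(F)\le\eps(F')+c$. If $e$ is a line in the
fiber $F_P$, we denote by $F_e\subset F$ the sheaf of sections whose value
at $P$ lies in $e$. We identify the lines in the fibers of bundles that
differ by tensoring with a line bundle.

\begin{Thm}\label{weight}{\bf The weight of a bundle}
Let $E$ be a semistable bundle on a pointed curve $(C,P)$. A marking is a
sequence $(e(a))_{a\in{\bf Z}}$ of lines in $E_P$ with a finite number
$j(e)$ of jumps, that is, of integers $a$ with $e(a)\ne e(a+1)$. Define
$$w(E)=\sum_{a}\eps(E(-aP)),\qquad w(E,e)=\sum_a\eps(E_{e(a)}(-aP)),$$
$$\Pi(E)=w(E)+\max_e\,\bigl(w(E,e)-j(e)\bigr).$$
\end{Thm}

If $\mu$ is the slope of $E$, semistability shows that the terms of these
sums vanish unless $0\le\mu-a\le 2g-1$. So only an interval $I$ of at most
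$2g$ integers matters. Replacing $E$ by $E(P)$ does not change $\Pi$.
Changing one line $e(a)$ changes $w(E,e)$ by at most one. We define $w(F)$
by the same formula when $F$ is not semistable.

\begin{Thm}\label{rect}{\bf Lemma}
$h^0(E)h^1(E)\le\Pi(E)$. In genus one, $\Pi(E)\le4$.
\end{Thm}

\begin{proof}
Take a constant marking $e$ and put $F_{2a}=E(-aP)$,
$F_{2a+1}=E_e(-aP)$. Each $F_{i+1}$ has colength one in $F_i$. With
$k=h^0(E)$, $k'=h^1(E)$ and $i\ge0$, we get
$$\eps(F_i)\ge\min(k-i,k'),\qquad \eps(F_{-i})\ge\min(k,k'-i).$$
The positive values of these lower bounds are the lengths of the diagonals
of a $k\times k'$ rectangle. Hence $\Pi(E)\ge\sum_i\eps(F_i)\ge kk'$.

In genus one we can assume that $\deg E$ is $0$ or $1$. In degree $0$ we
have $w(E)=h^0(E)\le2$. The only other terms are $h^0(E_{e(0)})$ and
$h^1(E_{e(-1)}(P))$, and each is at most one. In degree $1$ the only term
is $h^0(E_{e(0)})\le2$.
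\end{proof}

We shall prove the following stronger form of \ref{main}.

\begin{Thm}\label{pointed}{\bf Proposition}
For each $g\ge1$ there is a smooth pointed curve of genus $g$ over some
algebraically closed field on which every semistable bundle has
$\Pi(E)\le 8g-4$.
\end{Thm}

We use two standard forms of semistable reduction. On a fixed smooth curve,
a semistable bundle over the fraction field of a discrete valuation ring
extends to a bundle with semistable special fiber \cite{L}. On a polarized
family of nodal curves over a discrete valuation ring, a semistable bundle
on the smooth generic fiber extends, after finite base change, to a flat
family whose special fiber is a semistable torsion-free sheaf \cite{S}.

The second statement and semicontinuity show that the curves carrying a
semistable bundle of degree $d$ with $k$ sections form a closed subset of
$M_g$, defined over ${\bf Q}$. Only finitely many pairs $(d,k)$ need to be
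excluded in \ref{main}, since $h^0h^1=0$ unless $0\le d\le4g-4$. So
\ref{rect} and \ref{pointed} imply \ref{main}.

\bigskip

We now collect the facts on elliptic curves that will be needed. Let
$(Y,P,Q)$ be an elliptic curve with two points such that $\eta=\OO(P-Q)$
is not torsion. Write $G[a]=G\otimes\eta^a$. By Atiyah's classification
\cite{A}, a semistable bundle $G$ of degree zero is an extension of two
line bundles of degree zero. Therefore
\begin{equation}\label{two}
\sum_a h^0(G[a])\le2 .
\end{equation}

\begin{Thm}\label{odd}{\bf Lemma}
Let $F$ be stable of degree one on $Y$ and let $R\in Y$. For
$\xi\in{\rm Pic}^0Y$, the bundle $F\otimes\xi$ has a unique section up to
scalars, and this section has no zeros. Its value at $R$ defines a map
$f_R:{\rm Pic}^0Y\to{\bf P}(F_R)$, which is the quotient by the involution
$\xi\mapsto(\xi\otimes\det F(-R))^{-1}$, where $\det F(-R)$ means
$(\det F)\otimes\OO(-R)$. For every marking $e$ at $Q$,
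\begin{equation}\label{runs}
\sum_a h^0(F_{e(a)}[a])\le j(e)+2 .
\end{equation}
\end{Thm}

\begin{proof}
The first assertion follows from stability and Riemann-Roch. For a line
$p\subset F_R$, the bundle $F_p$ is semistable of degree zero, and
$f_R(\xi)=p$ if and only if $F_p\otimes\xi$ has a section. So the fiber
over $p$ consists of the inverses of the two Jordan--H\"older factors of
$F_p$. This identifies the map.

The term of index $a$ in (\ref{runs}) is $1$ if $f_Q(\eta^a)=e(a)$, and
$0$ otherwise. The marking has $j(e)+1$ intervals of constancy, and each
contributes at most two. All pairs $a,a'$ with
$f_Q(\eta^a)=f_Q(\eta^{a'})$ and $a\ne a'$ have the same sum. Hence at
most one interval contributes two.
\end{proof}

\begin{Thm}\label{tate}{\bf The Tate curve}
Let $\kappa$ be an algebraically closed field and let $K$ be the field of
Puiseux series in $x$ over $\kappa$, with valuation $v(x)=1$. Put
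$\omega=10g$ and $t=x^\omega(1+x)$. Take $Y=K^*/t^{\bf Z}$, with the
points $P=1$ and $Q=x$.
\end{Thm}

Then $\eta$ is not torsion. Recall that the closed discs of ${\bf P}^1(K)$
form a tree. Its points are the homothety classes of lattices in $K^2$,
and the points of ${\bf P}^1(K)$ are ends. Two lines have the same
reduction modulo a lattice $\Lambda$ if and only if the path joining them
avoids $\Lambda$.

\begin{Thm}\label{tree}{\bf Lemma}
Let $f:{\rm Pic}^0Y\to{\bf P}^1$ be the quotient by an involution
$\xi\mapsto\xi_0\otimes\xi^{-1}$. There is a segment
$\Sigma=[0,\omega/2]$ in the tree such that the projection $\varphi(a)$ of
$f(\eta^a)$ to $\Sigma$ has the following properties.

a) Any interval $I$ of at most $2g$ integers is a union of two consecutive,
possibly empty, intervals $I_1,I_2$, such that $\varphi$ has slope $1$ on
one of them and slope $-1$ on the other.

b) For every $\xi$, the projections of $f(\xi)$ and $f(\xi\otimes\eta)$
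are at distance at most one.

c) The fixed points of the involution project to endpoints of $\Sigma$.
\end{Thm}

\begin{proof}
After a translation of $Y$ and a change of coordinate on ${\bf P}^1$, the
map $f$ is Tate's function (\cite{Sil}, Chapter V)
$$X(y)=\sum_{n\in{\bf Z}}\frac{t^ny}{(1-t^ny)^2}
-2\sum_{n\ge1}\frac{nt^n}{1-t^n},\qquad X(y)=X(1/y).$$
The series gives $v(X(y))=v(y)$ for $0<v(y)<\omega/2$. It gives
$v(X(y))\le0$ for $v(y)=0$, and $v(X(y))\ge\omega/2$ for
$v(y)=\omega/2$. Let $\Sigma$ join the discs $\{v\ge0\}$ and
$\{v\ge\omega/2\}$. Then $X(y)$ projects to the distance from $v(y)$ to
$\omega{\bf Z}$. Tensoring with $\eta$ changes $v(y)$ by $\pm1$, and
$2g<\omega/2$. The three statements follow.
\end{proof}

We prove \ref{pointed} by induction, starting from \ref{rect}. Let
$(C',P)$ be a curve of genus $g-1$ over $\kappa$ that satisfies the
statement. Attach $C'_K$ to the curve $Y$ of \ref{tate} at $P$. Choose a
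smoothing $\mathcal X$ of this nodal curve over $K[[s]]$, with regular
total space and a section $Q$ through $Q\in Y$. Let $(C,Q)$ be the
geometric generic fiber.

Fix a semistable bundle $E$ on $C$ and a marking $e$ at $Q$, constant on
each side of the interval $I$. It is enough to find a semistable bundle
$\bar A$ on $C'$ over $\kappa$ such that
\begin{equation}\label{goal}
w(E)+w(E,e)-j(e)\le\Pi(\bar A)+8 .
\end{equation}

Twist $E$ by a multiple of $Q$ so that $\chi=\chi(E)>0$. Choose a
polarization with weights $w_1$ on $C'$ and $w_2=1-w_1$ on $Y$ such that
$w_1\chi\notin{\bf Z}$. Let $\F$ be a semistable limit of $E$. Denote by
$A$ and $G$ its restrictions to $C'_K$ and $Y$, modulo torsion. There is
an exact sequence
$$0\to\F\to A\oplus G\to K^n\to0,\qquad 0\le n\le2,$$
in which both $A_P$ and $G_P$ surject onto $K^n$.

\begin{Thm}\label{limit}{\bf Lemma}
The bundles $A$ and $G$ are semistable, and $n\ne0$. If $n=1$, let
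$\ell\subset A_P$ and $m\subset G_P$ be the kernels of the maps to $K$.
Then $G_m$ is semistable, and there are exact sequences
$$0\to G_m\to\F\to A\to0,\qquad 0\to A_\ell\to\F\to G\to0 .$$
\end{Thm}

\begin{proof}
Put $y=w_2\chi/2$, so that $2y\notin{\bf Z}$. A subsheaf of $\F$ of rank
$r$ supported on $Y$ has Euler characteristic at most $ry$. A quotient of
rank $r$ supported on $Y$ has Euler characteristic at least $ry$. If
$n=0$, this gives $\chi(G)=2y$, which is impossible.

For a line subbundle $L\subset G$, we have $L(-P)\subset\F$. Hence
$\chi(L)\le\lceil y\rceil\le\chi(G/L)$, and $G$ is semistable. The same
argument applies to $A$.

If $n=1$, the sequences are immediate from the definitions. We have
$\chi(G_m)\le2y\le\chi(G)=\chi(G_m)+1$, so
$\chi(G_m)=\lfloor2y\rfloor$. Every line subbundle of $G_m$ has Euler
characteristic at most $\lfloor y\rfloor$, so $G_m$ is semistable.
\end{proof}

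Tensoring with the pull-back of $\OO_{\mathcal X}(-bY-aQ)$ gives a limit
$\F(a,b)$ of $E(-aQ)$. It is obtained from $\F$ by twisting with
$\OO(-bP)$ on $C'$ and with $\OO(bP-aQ)$ on $Y$. The marking specializes
to a marking of $G$ at $Q$ with no more jumps, which we still call $e$.
The sheaf $\F(a,b)_{e(a)}$ is a limit of $E_{e(a)}(-aQ)$.

We make a second specialization, $x\to0$. The bundle $A$ is defined over a
finite extension of $\kappa((x))$. Extend it over the valuation ring with
semistable special fiber $\bar A$. This determines a lattice
$\Lambda\subset A_P$, and every line $p\subset A_P$ has a reduction
$\bar p\subset\bar A_P$. By semicontinuity,
\begin{equation}\label{semi}
\eps(A(-aP))\le\eps(\bar A(-aP)),\qquad
\eps(A_p(-aP))\le\eps(\bar A_{\bar p}(-aP)).
\end{equation}

\begin{proof}[Proof of (\ref{goal})]
There are three cases.

\medskip
{\bf Case 1: $n=1$.} In one of the sequences of \ref{limit}, the term on
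$Y$ has even degree. Twist that sequence so that this term has degree zero,
and use it to bound $\eps(E(-aQ))$. By (\ref{two}), $w(E)\le w(A^0)+2$,
where $A^0$ is the term on $C'$.

In the other sequence the term on $Y$ has odd degree. Twist so that it has
degree one, and modify it along $e(a)$. By (\ref{runs}),
$w(E,e)\le w(A^1)+j(e)+2$, where $A^1$ is the term on $C'$.

As $\{A^0,A^1\}=\{A,A_\ell\}$, the left side of (\ref{goal}) is at most
$w(A)+w(A_\ell)+4$. By (\ref{semi}), this is at most $\Pi(\bar A)+4$.

\medskip
In the remaining cases $\F$ is locally free, and we identify $A_P$ with
$G_P$.

\medskip
{\bf Case 2: $n=2$ and $\deg G$ is odd.} We can assume that $\deg G=1$.
The sequence
$$0\to A(-(a+1)P)\to\F(a,a)_{e(a)}\to G_{e(a)}[a]\to0$$
and (\ref{runs}) give $w(E,e)\le w(A)+j(e)+2$.

Let $f=f_P$ be the map of \ref{odd} for $G$, and put $p(a)=f(\eta^a)$. A
section of $\F(a,a)$ is the same as a section of $A(-aP)$ with value in
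$p(a)$. Hence
$$w(E)\le\sum_{a\in I}\eps(\bar A_{\bar p(a)}(-aP)).$$
Let $\varphi_0$ be the projection of $\Lambda$ to $\Sigma$. The lines
$p(a)$ with $\varphi(a)<\varphi_0$ all have the same reduction, and so do
those with $\varphi(a)>\varphi_0$. By \ref{tree} a), changing at most two
of the lines $\bar p(a)$ gives a marking $p'$ with at most two jumps. So
$w(E)\le w(\bar A,p')-j(p')+4$. The left side of (\ref{goal}) is at most
$\Pi(\bar A)+6$.

\medskip
{\bf Case 3: $n=2$ and $\deg G$ is even.} We can assume that $\deg G=0$.
The sequence $0\to A(-(a+1)P)\to\F(a,a)\to G[a]\to0$ and (\ref{two}) give
$w(E)\le w(\bar A)+2$. For lines $u\subset G_Q$ and $p\subset A_P$, write
$$N(a,u)=\eps(\F(a,a+1)_u),\qquad M(a,p)=\eps(A_p(-(a+1)P)).$$
The two sheaves have the same Euler characteristic. Define $\bar M$ like
$M$, using $\bar A$. It remains to find a sequence $p'$ of lines in
$\bar A_P$ with
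\begin{equation}\label{six}
\sum_{a\in I}N(a,e(a))-j(e)\le\sum_{a\in I}\bar M(a,p'(a))-j(p')+6 .
\end{equation}

Call a line in a fiber of $G$ an {\it eigenline} if it is the fiber of a
line subbundle of degree zero. Call $a$ {\it exceptional} if both $G[a]$
and $G[a+1]$ have sections. By (\ref{two}), at most one integer is
exceptional. The restriction of $\F(a,a+1)_u$ to $Y$ is $G_u[a](P)$, and
we have three estimates.

\smallskip
(i) {\it If $u$ is not an eigenline, then $N(a,u)=M(a,p)$, where $p$ is
spanned by the value at $P$ of the section of $G_u[a](P)$.} Indeed,
$G_u(P)$ is stable of degree one and \ref{odd} applies.

\smallskip
(ii) {\it If $u=L_Q$, with $L\subset G$ of degree zero and $L'=G/L$, then}
$$N(a,u)\le M(a,L_P)+h^0(L[a])+h^0(L'[a+1]).$$
Indeed, $\F(a,a+1)_u$ surjects onto $L'[a+1]$, and the kernel is an
extension of $A_{L_P}(-(a+1)P)$ by $L[a]$.

\smallskip
(iii) {\it For all $u$ and $p$, $N(a,u)\le M(a,p)+2$. If $a$ is not
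exceptional, then $N(a,u)\le M(a,p)+1$.} To see this, let $\nu\le2$ be
$h^0(G_u[a](P))$. Restriction to $Y$ gives $N(a,u)\le M(a,p)+\nu$. Suppose
that $\nu=2$. Then all sections of $G[a](P)$ take values in $u$ at $Q$, so
$G[a+1]$ has a section. If $a$ is not exceptional, $G[a]$ has none.
Sections of $\F(a,a+1)_u$ then inject into $H^0(A(-(a+1)P))$, which gives
the bound. Every line of $\bar A_P$ lifts to $A_P$, so (iii) also holds
with $\bar M$ in place of $M$.

\smallskip
If $G=L\oplus L$, every line is an eigenline and the fibers at $P$ and $Q$
are identified. Summing (ii) gives (\ref{six}) with $2$ in place of $6$.

Assume from now on that $G$ is not of this form. Then either
$G=L\oplus L'$ with $L\not\cong L'$, or $G$ is indecomposable. The group
$H={\rm Aut}(G)/K^*$ is respectively the multiplicative or the additive
group. In each fiber it fixes the eigenlines and acts simply transitively
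on the other lines.

Fix a line $u_0\subset G_Q$ that is not an eigenline, and let $f$ be the
map $f_P$ of \ref{odd} for $G_{u_0}(P)$. Its involution is
$\xi\mapsto(\xi\otimes\eta\otimes\det G)^{-1}$. For $u=hu_0$ with
$h\in H$, the line $p$ in (i) is $hf(\eta^a)$. If $L\subset G$ has degree
zero and $L'=G/L$, the inclusion $L(-Q)\subset G_{u_0}$ shows that
\begin{equation}\label{eigen}
f(L^{-1}\otimes\eta^{-1})=L_P=f(L'^{-1}).
\end{equation}
Consequently $f(\eta^a)$ is an eigenline whenever $G[a]$ or $G[a+1]$ has a
section. If $a$ is exceptional, then $G\cong\eta^{-a}\oplus\eta^{-a-1}$,
so $\eta^a$ is also a fixed point of the involution.

\medskip
{\it The position of $\Lambda$.} Choose a coordinate $z$ on
${\bf P}(G_P)$ as follows. In the multiplicative case, the eigenlines are
$0,\infty$ and $\Lambda$ is the disc $\{v(z-1)\ge\delta\}$, where
$\delta\ge0$. In the additive case, the eigenline is $\infty$ and
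$\Lambda$ is the disc $\{v(z)\ge0\}$. For $z,z'$ not eigenlines, put
respectively
$$\lambda(z,z')=v(z/z'-1)-\delta,\qquad\lambda(z,z')=v(z-z').$$
This function is $H$-invariant. If $\lambda(z,z')>0$, then $hz$ and $hz'$
have the same reduction for every $h\in H$.

Say that $\Lambda$ is {\it on the axis} if we are in the multiplicative
case with $\delta=0$. If $\Lambda$ is not on the axis, all eigenlines
reduce to the same line $\beta$, the reduction of $\infty$. In that case
$\lambda(z,z')<0$ implies that, for every $h$, at least one of $hz,hz'$
lies outside the disc and so reduces to $\beta$.

Let $\mathcal T$ be the following convex subset of the tree. In the
multiplicative case it consists of the points at distance at most $\delta$
from the path joining $0$ to $\infty$. In the additive case it consists of
the discs of radius at least one. The eigenlines are ends of $\mathcal T$.
If the path from $z$ to $z'$ misses $\mathcal T$, then
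$\lambda(z,z')>0$. If it contains a segment of $\mathcal T$ of positive
length and $\Lambda$ is not on the axis, then $\lambda(z,z')<0$.

Apply \ref{tree} to $f$, and let $[\varphi_1,\varphi_2]$ be the projection
of $\mathcal T$ to $\Sigma$. If this interval has positive length, it is
contained in $\mathcal T$. Put
$$B_i=\{a\in I_i:\ \varphi_1\le\varphi(a)\le\varphi_2\},\qquad i=1,2.$$
Then $I$ is a union of five consecutive, possibly empty, intervals
$$D_1,\ B_1,\ D_2,\ B_2,\ D_3 .$$
On each $D_i$, the values of $\varphi$ lie on one side of
$[\varphi_1,\varphi_2]$. On each $B_i$, $\varphi$ is injective. Every
$a\in I$ for which $f(\eta^a)$ is an eigenline lies in $B_1\cup B_2$. If
$I$ contains an exceptional integer, \ref{tree} c) shows that $\varphi$
attains an endpoint of $\Sigma$ on $B_1\cup B_2$, and so $D_2$ is empty.

\medskip
{\it The marking on the $D_i$.} For $a\in D_i$, let $p'(a)$ be the
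reduction of the line given by (i) or (ii) for $u=e(a)$. Neither $G[a]$
nor $G[a+1]$ has a section, so $N(a,e(a))\le\bar M(a,p'(a))$. For
$a,a'\in D_i$, the path from $f(\eta^a)$ to $f(\eta^{a'})$ misses
$\mathcal T$. Hence $p'(a)=p'(a')$ whenever $e(a)=e(a')$. So inside $D_i$,
the sequence $p'$ jumps only where $e$ does.

\medskip
{\it The marking on the $B_i$, when $\Lambda$ is on the axis.} Here
$\mathcal T$ is the path joining the two eigenlines. By (\ref{eigen}),
they are $f(L^{-1}\otimes\eta^{-1})$ and $f(L^{-1})$. Then \ref{tree} b)
gives $\varphi_2-\varphi_1\le1$, so each $B_i$ has at most two elements.

Let $p'$ be constant on $B_i$, equal to its value at the preceding integer
of $I$ if there is one. By (iii), this loses at most $4$ in the sum. It
creates at most two jumps between the five intervals. If there is an
exceptional integer, the loss is at most $5$, but $D_2$ is empty and at
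most one jump is created. This proves (\ref{six}).

\medskip
{\it The marking on the $B_i$, when $\Lambda$ is not on the axis.} Put
$p'=\beta$ on $B_1\cup B_2$. For a line $u$, call $a\in B_i$ {\it bad} if
$N(a,u)>\bar M(a,\beta)$. We claim that for each $u$, the interval $B_i$
contains at most one bad integer.

Suppose first that $u=hu_0$. By (i), if $a$ is bad then $hf(\eta^a)$ does
not reduce to $\beta$. In particular $f(\eta^a)$ is not an eigenline. If
$a\ne a'$ were both bad, the path from $f(\eta^a)$ to $f(\eta^{a'})$ would
contain the segment of $\mathcal T$ from $\varphi(a)$ to $\varphi(a')$.
Then $\lambda(f(\eta^a),f(\eta^{a'}))<0$, a contradiction.

Suppose now that $u=L_Q$. By (ii), if $a$ is bad then $\eta^a=L^{-1}$ or
$\eta^a=L'^{-1}\otimes\eta^{-1}$. These two points are exchanged by the
involution, so they give the same value of $\varphi$. The claim follows.

Let $j_i$ be the number of jumps of $e$ inside $B_i$. By the claim, at most
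$j_i+1$ integers $a\in B_i$ are bad for $e(a)$, and by (iii) each loses at
most one. On the other hand, $p'$ has no jumps inside $B_i$ and at most
four jumps between the five intervals. Thus
$$\sum_{a\in I}N(a,e(a))\le\sum_{a\in I}\bar M(a,p'(a))+j_1+j_2+2,$$
$$j(p')\le j(e)-j_1-j_2+4 .$$
An exceptional integer may add one to the first bound. In that case $D_2$
is empty, and the $4$ in the second bound can be replaced by $2$. This
proves (\ref{six}), and with it (\ref{goal}), \ref{pointed} and
\ref{main}.
\end{proof}

Corollary \ref{cor} follows. If $\rho\le-4g$, a bundle with $k$ sections
would have $h^0h^1\ge k(k-d+2g-2)\ge8g-3$. In degree $2g-2$ one has
$h^0=h^1$.

\begin{Thm}\label{duval}{\bf Remark}
\rm The induction introduces a new valued field for each elliptic
component, so the moduli of different components are independent. Some
independence of this kind is necessary.

Du Val curves are limits of hyperplane sections of $K3$ surfaces (see
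\cite{AB}). They specialize to a chain made of $g$ copies of a single
two-pointed elliptic curve (see \cite{FFR}, Section 8), which can be taken
generic. Curves of genus $10$ on $K3$ surfaces carry semistable bundles
with canonical determinant and $7$ sections (\cite{FP}, Theorem 1.7),
although $7\cdot8>6\cdot10-6$. So this chain is a limit of smooth curves
that violate the bound of Bertram, Feinberg and Mukai.

It follows that their bound cannot be proved by an argument that uses only
the genericity of each component separately, for instance the fact that
$P_i-Q_i$ is not torsion. That is the condition made explicit in the local
analysis of \cite{T2}, and it is our reason for not relying on the theorem
of that paper. We do not claim that its statement is false.
\end{Thm}

\end{document}
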